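\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Subadditivity and the Stability of Positive Semigroups on $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Weis's theorem that
$\omega(A)=s(A)$ for a positive strongly continuous semigroup
$(e^{tA})_{t\ge0}$ on $L_p$. The proof consists of integrating one
inequality against $e^{-t}$. It needs neither Datko's theorem nor the
Laplace representation of the resolvent down to $s(A)$.
\end{abstract}

\maketitle

Let $A$ generate a strongly continuous semigroup $(e^{tA})_{t\ge0}$ on a
complex Banach space. Its spectral bound and growth bound are
\[
 s(A)=\sup\Re\sigma(A),\qquad
 \omega(A)=\inf\Bigl\{\beta\in\mathbb R:
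   \sup_{t\ge0}e^{-\beta t}\norm{e^{tA}}<\infty\Bigr\}.
\]
If $\Re\lambda>\omega(A)$, then $\lambda\notin\sigma(A)$ and
\begin{equation}\label{laplace}
 (\lambda-A)^{-1}g=\int_0^\infty e^{-\lambda t}e^{tA}g\,dt
\end{equation}
for every $g$, the integral converging absolutely
\cite[Theorem~II.1.10]{EN}. Hence $s(A)\le\omega(A)$. The inequality can be
strict (see \cite{N}), but Weis \cite{We1} showed that this does not happen
for positive semigroups on $L_p$.

\begin{theorem}\label{main}
Let $(\Omega,\mathcal F,\mu)$ be any measure space, let $1\le p<\infty$, and
let $A$ generate a positive strongly continuous semigroup on
$L_p=L_p(\Omega,\mathcal F,\mu)$. Then $\omega(A)=s(A)$, and this number
belongs to $\sigma(A)$ unless it is $-\infty$.
\end{theorem}

The last assertion is classical for $s(A)$ (see \cite{N}); here it comes out
of the same argument. Shorter proofs of the equality were given by
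Montgomery-Smith \cite{M}, using Fourier multipliers, and by Weis \cite{We2},
using positive convolution operators. The simplest proof we know of is
Vogt's \cite{V}. Recent extensions are in \cite{A}, which follows Vogt's
method, and in \cite{CLR}, which treats noncommutative $L_p$.

Besides a duality lemma, Vogt's proof quotes two theorems. The first says
that, for a positive semigroup, \eqref{laplace} remains true as an improper
integral whenever $\lambda>s(A)$. This is also Lemma~2 of \cite{M}, and it is
usually deduced from the Pringsheim--Landau theorem. The second is Datko's
theorem, that $\omega(A)<0$ if all orbits are $p$-integrable. Our proof uses
neither of them. From spectral theory it needs only \eqref{laplace}, at a
single point to the right of $\omega(A)$, and the continuity of the resolvent
on the open set $\mathbb C\setminus\sigma(A)$.

We take from \cite{V} the idea of forming the pointwise $L_p$ norm in time of
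an orbit; a discrete version appears in \cite{AAC}. That it is enough to prove
boundedness of a rescaled semigroup was used for spaces of continuous
functions in \cite{AG}. The step we have not found elsewhere is to use the
subadditivity \eqref{key} below to bound this pointwise norm in terms of
itself.

One standard lemma is needed. It is essentially Lemma~4 of \cite{M} (see also
\cite[Section~1.d]{LT}), and we include the usual proof. Write $L_p^+$ for the
positive cone. The map $g\mapsto g^p$ is a homeomorphism from $L_p^+$ onto
$L_1^+$, by H\"older's inequality and the scalar estimates
$|a-b|^p\le|a^p-b^p|\le p|a-b|(a+b)^{p-1}$ for $a,b\ge0$. So, for continuous
$g:[0,r]\to L_p^+$, we may take $\int_0^r g(s)^p\,ds$ to be a Riemann integral
in $L_1$.

\begin{lemma}\label{holder}
If $P$ is a positive operator on $L_p$ and $g:[0,r]\to L_p^+$ is continuous,
then
\[
 \Bigl(\int_0^r\bigl(Pg(s)\bigr)^p\,ds\Bigr)^{1/p}
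 \le P\Bigl[\Bigl(\int_0^r g(s)^p\,ds\Bigr)^{1/p}\Bigr].
\]
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n\in L_p^+$ and $G=(\sum g_k^p)^{1/p}$. If $(a_k)$ is a
nonnegative rational vector in the unit ball of $\ell_q^n$, where $1/p+1/q=1$,
then $\sum a_kg_k\le G$ by H\"older's inequality, and so $\sum a_kPg_k\le PG$.
The pointwise supremum over these countably many vectors gives
$(\sum(Pg_k)^p)^{1/p}\le PG$. Now put $g_k=(r/n)^{1/p}g(kr/n)$ and let
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $s(A)\le\omega(A)$, we may assume that $\omega=\omega(A)$ is finite, and we
must show that $\omega\in\sigma(A)$. Suppose not. Then the resolvent is bounded
near $\omega$, so $2\varepsilon\norm{(\omega+\varepsilon-A)^{-1}}<1$ for some
$\varepsilon>0$. The operator $B=(A-\omega+\varepsilon)/(2\varepsilon)$
generates a positive semigroup, and
\[
 \omega(B)=\tfrac12,\qquad \theta:=\norm{(1-B)^{-1}}<1 .
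\]
We reach a contradiction by showing that $e^{tB}$ is bounded.

Choose $M$ with $\norm{e^{tB}}\le Me^{3t/4}$ for $t\ge0$. Given $f\in L_p^+$
with $\norm f\le1$, put
\[
 u(t)=\Bigl(\int_0^t(e^{sB}f)^p\,ds\Bigr)^{1/p}.
\]
Then $u:[0,\infty)\to L_p^+$ is continuous, and
\begin{equation}\label{size}
 \norm{u(t)}=\Bigl(\int_0^t\norm{e^{sB}f}^p\,ds\Bigr)^{1/p}
 \le Mt^{1/p}e^{3t/4}.
\end{equation}
For $r,t\ge0$, Lemma~\ref{holder} gives
\[
 u(t+r)^p=u(t)^p+\int_0^r(e^{tB}e^{sB}f)^p\,ds
 \le u(t)^p+\bigl(e^{tB}u(r)\bigr)^p .
\]
Since $u$ is increasing and $(a^p+b^p)^{1/p}\le a+b$ for $a,b\ge0$, we obtain
\begin{equation}\label{key}
 u(r)\le u(t+r)\le u(t)+e^{tB}u(r).
\end{equation}
Integrate this against $e^{-t}\,dt$. By \eqref{laplace},
\[
 u(r)\le\int_0^\infty e^{-t}u(t)\,dt+(1-B)^{-1}u(r).
\]
By \eqref{size}, the integral has norm at most
$C=M\int_0^\infty t^{1/p}e^{-t/4}\,dt<\infty$. Thus
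$\norm{u(r)}\le C+\theta\norm{u(r)}$, that is, $\norm{u(r)}\le C/(1-\theta)$
for every $r$.

Finally, if $r\ge1$ and $r-1\le s\le r$, then
$\norm{e^{rB}f}\le eM\norm{e^{sB}f}$. Taking the $p$-th power mean over these
$s$ gives
\[
 \norm{e^{rB}f}\le eM\norm{u(r)}\le\frac{eMC}{1-\theta}.
\]
Every element of the unit ball of $L_p$ has the form $f_1-f_2+if_3-if_4$ with
each $f_j$ positive and in the unit ball. So $e^{tB}$ is bounded, contrary to
$\omega(B)=\frac12$.
\end{proof}

Vogt's argument also covers semigroups that are positive only from some time
onwards. The proof above gives this extension too, with a change in the range
of integration.

\begin{theorem}[Vogt \cite{V}]\label{eventual}
Theorem~\ref{main} remains true if $e^{tA}$ is assumed to be positive only for
$t\ge t_0$, for some $t_0\ge0$.
\end{theorem}

\begin{proof}
Suppose again that $\omega=\omega(A)$ is finite and not in $\sigma(A)$. Define
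$B$ as before, and let $\tau=2\varepsilon t_0$, so that $e^{tB}$ is positive for
$t\ge\tau$. The operator
\[
 Q=e^{\tau B}(1-B)^{-1}
  =2\varepsilon\,e^{(\varepsilon-\omega)t_0}\,e^{t_0A}
   (\omega+\varepsilon-A)^{-1}
\]
has norm less than $1$ if $\varepsilon$ is small enough. Given $f\in L_p^+$ with
$\norm f\le1$, define $u$ from the orbit of $e^{\tau B}f$, which lies in
$L_p^+$. Then the bound in \eqref{size} holds with an extra factor
$\norm{e^{\tau B}}$, and \eqref{key} holds for $t\ge\tau$. Integrating against
$e^{\tau-t}\,dt$ over $[\tau,\infty)$ gives
\[
 u(r)\le\int_\tau^\infty e^{\tau-t}u(t)\,dt+Qu(r).
\]
As before, $\norm{u(r)}$, and hence $\norm{e^{(r+\tau)B}f}$, is bounded
independently of $r\ge1$ and $f$. This contradicts $\omega(B)=\frac12$.
\end{proof}

\end{document}
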